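\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\id}{Id}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp stability for the 2CH system]{Quantitative equivalence of Eulerian and Lagrangian variables and sharp stability for the two-component Camassa--Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conservative solutions of the Camassa--Holm equation and of its two-component generalization are constructed in Lagrangian variables, while their stability is of interest in Eulerian variables. Grasmair, Grunert, and Holden characterized Lagrangian convergence by a list of Eulerian conditions. We show that the two nonlinear conditions on this list are superfluous. We then give a quantitative equivalence, which requires no decay at infinity: a Hausdorff distance between Eulerian graphs is comparable to the uniform distance between Lagrangian variables. All data with uniformly bounded local energy have a unique global conservative solution, the local energy is bounded uniformly in time, and the flow is Lipschitz continuous in this distance. The exponential growth of the Lipschitz constant is unavoidable, and the resulting rate for the vanishing density limit in the uniform norm is optimal.
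\end{abstract}

\maketitle

\section{Introduction}

When a solution of the Camassa--Holm (CH) equation \cite{CH} breaks, its slope becomes unbounded and energy may concentrate on a null set. Nothing singular is visible in Lagrangian variables, and this is how conservative solutions are continued for all time \cite{BC,HR}. The price is that stability is obtained in norms that are hard to interpret in the original variables. In this paper we ask which Eulerian information is needed for stability, and how much stability it gives.

We work with the two-component Camassa--Holm (2CH) system \cite{OR,CI},
\begin{equation}\label{eq:2CH}
u_t+uu_x+p_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad p-p_{xx}=u^2+\tfrac12u_x^2+\tfrac12\rho^2,
\end{equation}
which reduces to the CH equation for $\rho=0$. Let $u\in H^1(\Real)$ and $\rho=k+\bar\rho$, where $k\in\Real$ and $\bar\rho\in L^2(\Real)$. For such data, global conservative solutions were constructed in \cite{GHR}. Grasmair, Grunert, and Holden \cite{GGH} proved that the Lagrangian variables converge in the Banach space of \cite{GHR} if and only if the Eulerian variables satisfy eight conditions. Two of these require the convergence of
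\begin{equation}\label{eq:nonlinear}
\int_\Real\frac{u_x^2}{1+u_x^2+\bar\rho^2}\,dx\quad\text{and}\quad\int_\Real\frac{\bar\rho^2}{1+u_x^2+\bar\rho^2}\,dx.
\end{equation}
They deduced that the solutions converge at each fixed time, and that conservative solutions of the CH equation are limits of smooth solutions of \eqref{eq:2CH}. These results come without rates.

Metrics that make the flow Lipschitz continuous are known for periodic and for decaying data, see, e.g., \cite{BF,CCS,GHRline,GHRper}. They are defined by minimizing over transport plans, paths, or relabelings. Carrillo, Grunert, and Holden \cite{CGH} found an explicit metric of Wasserstein type for the scalar equation. It requires finite energy, and it is finite under a second moment condition. Uniqueness of conservative solutions of the CH equation in $H^1$ is due to Bressan, Chen, and Zhang \cite{BCZ}. By inverse spectral methods, Eckhardt \cite{E} and Eckhardt and Kostenko \cite{EK} constructed the flow for decaying and for step-like data, and proved its continuity in a weak topology. In \cite{EK} the local energy is bounded uniformly in time, but the data must decay exponentially at one end of the line. To our knowledge, existence, uniqueness, and stability have not been established for general data that are merely bounded at both ends.

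The paper is organized as follows. In Section~\ref{sec:2} we remove the conditions on \eqref{eq:nonlinear} from the equivalence in \cite{GGH}, see Theorem~\ref{thm:weak}. The reason is that the Lagrangian derivatives take their values on a sphere. In Section~\ref{sec:3} we pass to states $z=(u,\nu)$, where the measure $\nu$ plays the role of $u_x^2+\rho^2$, and we assume only that $p$ is bounded. This allows, for instance, almost periodic data and infinite trains of peakons and antipeakons. We let $d$ be the Hausdorff distance between the completed graphs of $(u,p,p_x)$. Theorem~\ref{thm:equiv} says that $d$ is comparable to the uniform distance between Lagrangian variables. Section~\ref{sec:4} shows that every Eulerian conservative solution is a Lagrangian one, and Section~\ref{sec:5} bounds its local energy.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:6}. All data with $p\le M$ have a unique global conservative solution, and any two such solutions satisfy
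\begin{equation}\label{eq:intro}
\norm{p(t)}_{L^\infty}\le 1000M,\qquad d(z(t),\tilde z(t))\le C(M)e^{c_0\sqrt M\,t}\,d(z(0),\tilde z(0)),
\end{equation}
where $c_0$ is an absolute constant. Theorem~\ref{thm:iff} gives a necessary and sufficient condition on the data for the velocities to converge. In Section~\ref{sec:7} we obtain rates for the approximations of \cite{GHR,GGH}. In particular, an initial density $\rho=\eps$ changes the velocity by $O(\eps)$ in $L^\infty$, and the CH flow is H\"older continuous with exponent $\frac12$ from $H^1$ to $L^\infty$. Theorem~\ref{thm:sharp} shows that both exponents are optimal, and that the factor $e^{c_0\sqrt M\,t}$ in \eqref{eq:intro} is optimal up to the value of $c_0$.

\section{Weak convergence in Eulerian coordinates implies convergence in Lagrangian coordinates}\label{sec:2}

In this section we stay in the setting of \cite{GHR,GGH}, which we first recall.

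\begin{definition}
The set $\D$ consists of the triples $(u,\rho,\mu)$ with $u\in H^1(\Real)$, $\rho=k+\bar\rho$, $k\in\Real$, $\bar\rho\in L^2(\Real)$, and $\mu$ a finite nonnegative measure with $\mu_{\rm ac}=(u_x^2+\bar\rho^2)\,dx$. The Lagrangian coordinates $X=(y,U,h,\bar r,k)$ of such a triple are
\[
y(\xi)=\sup\{x\mid x+\mu((-\infty,x))<\xi\},\quad U=u\circ y,\quad h=1-y_\xi,\quad \bar r=(\bar\rho\circ y)y_\xi.
\]
Convergence in $E$ refers to the norm
\[
\norm{y-\id}_{L^\infty}+\norm{y_\xi-1}_{L^2}+\norm{U}_{H^1}+\norm{h}_{L^2}+\norm{\bar r}_{L^2}+|k|.
\]
\end{definition}

By \cite[Sect.~4]{GHR}, this norm is finite, $0\le y_\xi\le1$, the push-forward $y_\#(h\,d\xi)$ equals $\mu$, and $y_\xi h=U_\xi^2+\bar r^2$ almost everywhere. Since $y_\xi=1-h$, the last identity reads
\begin{equation}\label{eq:sphere}
h^2+U_\xi^2+\bar r^2=h.
\end{equation}

\begin{theorem}\label{thm:weak}
Let $(u_n,\rho_n,\mu_n)$ and $(u,\rho,\mu)$ in $\D$ have Lagrangian coordinates $X_n$ and $X$. Then $X_n\to X$ in $E$ if and only if
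\begin{equation}\label{eq:weak}
\begin{gathered}
u_n\to u\text{ in }L^2(\Real),\qquad \bar\rho_n\to\bar\rho\text{ in distributions},\qquad k_n\to k,\\
\int\varphi\,d\mu_n\to\int\varphi\,d\mu\quad\text{for all bounded continuous }\varphi.
\end{gathered}
\end{equation}
If $\bar\rho=0$, the condition on $\bar\rho_n$ may be omitted.
\end{theorem}

\begin{proof}
The necessity of \eqref{eq:weak} is contained in \cite[Thm.~4.3]{GGH}. We prove sufficiency in three steps.

\step{Step 1. Uniform convergence of $y_n$ and $U_n$.}
Let $x<y(\xi)<x'$, where $x$ and $x'$ are not atoms of $\mu$. Then $x+\mu((-\infty,x))<\xi<x'+\mu((-\infty,x'))$. The same inequalities hold for $\mu_n$ when $n$ is large, so $x\le y_n(\xi)\le x'$. Thus $y_n\to y$ pointwise. The functions $\id-y_n$ increase from $0$ to $\mu_n(\Real)$, and the continuous function $\id-y$ increases from $0$ to $\mu(\Real)=\lim\mu_n(\Real)$. Hence the convergence is uniform.

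Since $\norm{u_{n,x}}_{L^2}^2+\norm{\bar\rho_n}_{L^2}^2\le\mu_n(\Real)$ is bounded, $u_n\to u$ uniformly, and therefore $U_n\to U$ uniformly. Any weak limit point $\rho_*$ of $\bar\rho_n$ in $L^2$ satisfies $(u_x^2+\rho_*^2)\,dx\le\mu$ by lower semicontinuity. If $\bar\rho=0$, this forces $\rho_*=0$. Thus $\bar\rho_n\rightharpoonup\bar\rho$ in $L^2$ in either case.

\step{Step 2. Convergence of the derivatives.}
Put $V_n=(h_n,U_{n,\xi},\bar r_n)$ and define $V$ likewise. By Step~1 and the identity $\int_a^b\bar r_n\,d\xi=\int_{y_n(a)}^{y_n(b)}\bar\rho_n\,dx$, we have $\int_a^bV_n\to\int_a^bV$ for all $a<b$. By \eqref{eq:sphere},
\[
\norm{V_n}_{L^2}^2=\mu_n(\Real)\to\mu(\Real)=\norm{V}_{L^2}^2.
\]
So $V_n\to V$ weakly in $L^2$ with convergence of the norms, and hence strongly.

\step{Step 3. Convergence of $U_n$ in $L^2$.}
We have $\norm{U_n}_{L^2}^2=\int u_n^2\,dx+\int u_n^2\,d\mu_n\to\norm{U}_{L^2}^2$. Together with the uniform convergence, this gives $U_n\to U$ in $L^2$.
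\end{proof}

\begin{remark}
It follows that the two conditions on \eqref{eq:nonlinear} in \cite[Def.~4.2]{GGH} are consequences of the other ones, and that the stability result \cite[Thm.~6.1]{GGH} holds under \eqref{eq:weak}. The mollified data of \cite[Thm.~2.2]{GGH} satisfy \eqref{eq:weak}, since $\mu_n\to\mu$ vaguely and $\mu_n(\Real)\le\mu(\Real)$. Thus \cite[Thm.~3.4]{GGH} is a special case of Theorem~\ref{thm:weak}.
\end{remark}

\section{Eulerian and Lagrangian distances are equivalent}\label{sec:3}

Theorem~\ref{thm:weak} suggests that derivatives should not appear in a distance at all. We now introduce such a distance on a phase space without decay. As in \cite{E,EK}, the density is absorbed into the energy measure.

\begin{definition}[Eulerian coordinates]
The set $\B$ consists of the pairs $z=(u,\nu)$, where $u\in L^\infty(\Real)\cap H^1_{\rm loc}(\Real)$ and $\nu$ is a Radon measure with $\nu\ge u_x^2\,dx$ and $\sup_x\nu([x,x+1])<\infty$. We set
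\[
p=\tfrac14e^{-|\cdot|}*(2u^2+\nu),\qquad \B_M=\{z\in\B\mid\norm{p}_{L^\infty}\le M\}.
\]
We say that $z_n\to z$ weakly if $u_n\to u$ locally uniformly and $\nu_n\to\nu$ vaguely.
\end{definition}

A triple in $\D$ defines an element of $\B$ by $\nu=\mu+(2k\bar\rho+k^2)\,dx$. From now on, $C$ denotes constants that depend only on $M$, unless we say otherwise. For $z\in\B_M$ we have
\begin{equation}\label{eq:basic}
p-p_{xx}=u^2+\tfrac12\nu,\qquad |p_x|\le p,\qquad u^2\le2p,\qquad \nu([x,x+1])\le4eM.
\end{equation}
The third relation follows from
\[
u^2(x)=\tfrac12\int_\Real e^{-|x-s|}\big(u^2+2\operatorname{sign}(x-s)uu_x\big)(s)\,ds.
\]
If $z_n\to z$ weakly in $\B_M$, then $p_n\to p$ locally uniformly, $p_{n,x}\to p_x$ boundedly almost everywhere, and $u_{n,x}\rightharpoonup u_x$ in $L^2_{\rm loc}$. By \eqref{eq:basic} and lower semicontinuity, $\B_M$ is compact and metrizable for weak convergence.

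\begin{definition}[The distance]
The completed graph of $z\in\B$ is
\[
\Gamma(z)=\{(x,u(x),p(x),q)\mid x\in\Real,\ p_x(x+)\le q\le p_x(x-)\}\subset\Real^4.
\]
We let $d(z,\tilde z)$ be the Hausdorff distance between $\Gamma(z)$ and $\Gamma(\tilde z)$, taken with respect to the maximum norm on $\Real^4$.
\end{definition}

The set $\Gamma(z)$ is closed and determines $z$, and its last three coordinates are bounded. Thus $d$ is a metric on $\B$.

To define Lagrangian coordinates on $\B_M$, put $A=M+1$ and $B(x)=Ax-p_x(x)$. Then
\begin{equation}\label{eq:B}
B_x=(A-p+u^2)\,dx+\tfrac12\nu\ge dx+\tfrac12\nu.
\end{equation}
Let $Y$ be the generalized inverse of $B$, so that $B(Y(\xi)-)\le\xi\le B(Y(\xi)+)$.

\begin{definition}[Lagrangian coordinates]
The normalized parametrization of $z\in\B_M$ is the bijection
\[
Z^z=(Y,\ u\circ Y,\ p\circ Y,\ AY-\id)\colon\Real\to\Gamma(z).
\]
A parametrization of $z$ is a map $Z=(y,U,P,Q)=Z^z\circ f$, where $f$ is an increasing bi-Lipschitz map of $\Real$. Given $Z$, we write
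\[
h=2(P-U^2)y_\xi-2Q_\xi,\qquad \av{g}(\xi)=\int_\Real e^{-|y(\xi)-y(\eta)|}g(\eta)\,d\eta.
\]
\end{definition}

\begin{lemma}\label{lem:param}
The map $Z^z$ has Lipschitz constant at most $C$. Every parametrization satisfies $y_\#(h\,d\xi)=\nu$ and, almost everywhere,
\begin{equation}\label{eq:constraints}
y_\xi\ge0,\quad h\ge0,\quad y_\xi+h>0,\quad U_\xi^2\le y_\xi h,\quad P_\xi=Qy_\xi.
\end{equation}
Moreover,
\begin{equation}\label{eq:av}
\av{y_\xi}=2,\qquad P=\tfrac14\av{2U^2y_\xi+h},\qquad\av{|Z_\xi|}\le C.
\end{equation}
\end{lemma}

\begin{proof}
All claims except the first are invariant under composition with $f$, so let $Z=Z^z$. By \eqref{eq:B}, $0\le y_\xi\le1$, and the definition of $h$ becomes
\[
(A-P+U^2)y_\xi+\tfrac12h=1.
\]
Since $y_\#(d\xi)=B_x$ and $y_\#(y_\xi\,d\xi)=dx$, we get $y_\#(h\,d\xi)=\nu$. For $\xi_1<\xi_2$ and $y_i=y(\xi_i)$ we have $\xi_2-\xi_1\ge B_x((y_1,y_2))$, that is,
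\[
\int_{\xi_1}^{\xi_2}h\,d\xi\ge\nu((y_1,y_2))\ge\int_{y_1}^{y_2}u_x^2\,dx.
\]
Hence $0\le h\le2$ and $y_\xi+h>0$, and the Cauchy--Schwarz inequality shows that $U$ is Lipschitz with $U_\xi^2\le y_\xi h$. We have $Q=p_x\circ y$ outside the countably many intervals on which $y$ is constant, and so $P_\xi=Qy_\xi$. Thus $|Z_\xi|\le C(y_\xi+h)\le C$. The identities in \eqref{eq:av} are changes of variables, and the inequality follows from $\av{h}\le4M$.
\end{proof}

\begin{theorem}\label{thm:equiv}
Let $z,\tilde z\in\B_M$. Any parametrizations $Z$, $\tilde Z$ of $z$, $\tilde z$ satisfy $d(z,\tilde z)\le\norm{Z-\tilde Z}_{L^\infty}$, and the normalized ones satisfy
\[
d(z,\tilde z)\le\norm{Z^z-Z^{\tilde z}}_{L^\infty}\le C\,d(z,\tilde z).
\]
\end{theorem}

\begin{proof}
The lower bounds hold because parametrizations are onto. Given $\xi$, choose $\eta$ with $|Z^z(\xi)-Z^{\tilde z}(\eta)|\le d(z,\tilde z)$. In both parametrizations the label equals $Ay-Q$, so $|\xi-\eta|\le(A+1)d(z,\tilde z)$. Now use that $Z^{\tilde z}$ is Lipschitz.
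\end{proof}

Next we compare $d$ with standard norms. Let $\norm{u}_{L^2_{\rm ul}}=\sup_x\norm{u}_{L^2(x,x+1)}$.

\begin{proposition}\label{prop:norms}
For $z,\tilde z\in\B_M$ we have
\begin{gather}
\norm{u-\tilde u}_{L^2_{\rm ul}}+\norm{u-\tilde u}_{L^\infty}^2\le C\,d(z,\tilde z),\label{eq:lower}\\
d(z,\tilde z)\le C\big(\norm{u-\tilde u}_{L^\infty}+\sup_x|\nu-\tilde\nu|([x,x+1])\big).\label{eq:upper}
\end{gather}
\end{proposition}

\begin{proof}
In \eqref{eq:lower} we may assume that $\delta=d(z,\tilde z)\le1$. For each $x$ there is an $x'$ with $|x-x'|\le\delta$ and $|u(x)-\tilde u(x')|\le\delta$. Hence
\[
|u(x)-\tilde u(x)|\le\delta+\int_{-\delta}^\delta|\tilde u_x(x+s)|\,ds,
\]
and the inequalities of Minkowski and Cauchy--Schwarz give \eqref{eq:lower}. The right-hand side of \eqref{eq:upper} bounds the differences of $u$, $p$, and $p_x(\cdot\pm)$ at each point, and therefore it bounds $d$.
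\end{proof}

\begin{remark}
For a triple in $\D$, the functions $y$, $U$, $P$, $Q$ of \cite{GHR} also trace out $\Gamma(z)$. On bounded subsets of $E$ they depend Lipschitz continuously on $X$ in the uniform norm \cite[Lem.~3.1]{GHR}. Hence \eqref{eq:weak} implies $d(z_n,z)\to0$.
\end{remark}

\section{Eulerian solutions are Lagrangian solutions}\label{sec:4}

We now carry the equivalence over from states to solutions.

\begin{definition}\label{def:sol}
A conservative solution on $[0,T]$ is a weakly continuous map $t\mapsto z(t)$ from $[0,T]$ to $\B_M$, for some $M$, such that
\begin{equation}\label{eq:sys}
u_t+uu_x+p_x=0,\qquad\nu_t+(u\nu)_x=2(u^2-p)u_x
\end{equation}
in distributions. It is global if it is a conservative solution on every $[0,T]$.
\end{definition}

The first equation gives $u\in H^1_{\rm loc}$ in $(t,x)$, so $(u^2)_t=-\frac23(u^3)_x-2up_x$. The second equation is therefore equivalent to the usual energy balance
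\[
(u^2+\nu)_t+(u(u^2+\nu))_x=(u^3-2pu)_x.
\]
We make no assumption on the singular part of $\nu$. For $\lambda\ne0$, the system is invariant under
\begin{equation}\label{eq:scaling}
(u(t),\nu(t))\mapsto(\lambda u(\lambda t),\lambda^2\nu(\lambda t)).
\end{equation}

We will use one existence result. By \cite[Sect.~3 and Thm.~5.2]{GHR}, every triple in $\D$ is the initial value of a global solution in $\D$, obtained from a $C^1$ curve in $E$, for which $(u,\nu)$ satisfies the first equation in \eqref{eq:sys} and the energy balance. These are the solutions studied in \cite{GGH}. By the continuity in $E$, they are conservative solutions in the sense of Definition~\ref{def:sol}.

The next proof combines three known ideas. Characteristics are selected by an energy variable as in \cite{BCZ}, the equation is averaged along them as in \cite{Daf}, and the equations for $p$ and $p_x$ are those of \cite{CGH}.

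\begin{theorem}\label{thm:lagr}
Let $z(t)$ be a conservative solution on $[0,T]$ with values in $\B_M$. There are parametrizations $Z(t)$ of $z(t)$, Lipschitz in $(t,\xi)$ and $C^1$ in $t$, such that $Z(0)=Z^{z(0)}$ and
\begin{equation}\label{eq:ode}
\begin{aligned}
y_t&=U,& P_t&=\tfrac12(N_+-N_-),\\
U_t&=-Q,\qquad& Q_t&=\tfrac12(N_++N_-)-\tfrac23U^3+2PU,
\end{aligned}
\end{equation}
where
\[
N_\pm(\xi)=\int_{\pm(\eta-\xi)>0}e^{-|y(\xi)-y(\eta)|}\big((\tfrac23U^3-2PU)y_\eta-QU_\eta\big)(\eta)\,d\eta.
\]
Furthermore,
\begin{equation}\label{eq:der}
y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12h+(U^2-P)y_\xi,\qquad h_t=2(U^2-P)U_\xi.
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi\ge0$ be smooth, with integral one and support in $[-1,1]$, and let $\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$. All convolutions are in $x$.

\step{Step 1. Equations for $p$ and $p_x$.}
Set $f=\frac23u^3-2pu-u_xp_x$ and $w=\frac12e^{-|\cdot|}*f$. The function $f(t)$ is bounded in $L^2_{\rm ul}$ and weakly continuous in $L^2_{\rm loc}$, so $w$ and $w_x$ are bounded and continuous. From \eqref{eq:sys} and $\nu=2(p-p_{xx}-u^2)$ we find
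\[
(1-\partial_x^2)p_t=(u^2+\tfrac12\nu)_t=(\tfrac23u^3-2pu+up_{xx})_x-up_x.
\]
Here $up_{xx}$ is the product of a continuous function and a measure. Adding $(1-\partial_x^2)(up_x)=up_x-(u_xp_x+up_{xx})_x$ gives $(1-\partial_x^2)(p_t+up_x)=f_x$. After testing in $t$, we may invert $1-\partial_x^2$ on bounded functions. This gives the first of the equations
\begin{equation}\label{eq:p}
p_t+up_x=w_x,\qquad p_{xt}+up_{xx}=w-\tfrac23u^3+2pu,
\end{equation}
and the second follows by differentiation.

\step{Step 2. Construction of the characteristics.}
By \eqref{eq:p}, the function $B=Ax-p_x$ satisfies
\[
B_t+uB_x=g:=Au-w+\tfrac23u^3-2pu.
\]
Thus $B^\eps=B*\phi_\eps$ is $C^1$, with $B^\eps_x\ge1$ and $B^\eps_t+u^\eps B^\eps_x=g*\phi_\eps$, where
\[
u^\eps=\frac{(uB_x)*\phi_\eps}{B_x*\phi_\eps}.
\]
This is an average of $u$ over $[x-\eps,x+\eps]$, so $u^\eps\to u$ uniformly. The inverse $Y^\eps(t,\beta)$ of $B^\eps(t,\cdot)$ satisfies $0\le Y^\eps_\beta\le1$ and
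\[
Y^\eps_t+(g*\phi_\eps)(t,Y^\eps)Y^\eps_\beta=u^\eps(t,Y^\eps).
\]
Since $B$ is increasing in $x$, we also have
\begin{equation}\label{eq:Yeps}
|Y^\eps-Y|\le\eps.
\end{equation}
Letting $\eps\to0$, we see that $Y$ is Lipschitz in $(t,\beta)$ and that $Y_t+GY_\beta=u(t,Y)$ almost everywhere, where $G(t,\beta)=g(t,Y(t,\beta))$.

The function $G$ is bounded and continuous, and it is uniformly Lipschitz in $\beta$ by Lemma~\ref{lem:param}. Solve $\beta_t=G(t,\beta)$ with $\beta(0,\xi)=\xi$, and put $Z(t,\xi)=Z^{z(t)}(\beta(t,\xi))$. The map $(t,\xi)\mapsto(t,\beta)$ is bi-Lipschitz. The chain rule therefore gives $y_t=U$ almost everywhere, and by continuity everywhere. Since $Q=Ay-\beta$, we obtain
\[
Q_t=AU-G=w(t,y)-\tfrac23U^3+2PU.
\]

\step{Step 3. The equations for $U$ and $P$.}
For fixed $\xi$,
\[
\frac{d}{dt}(u*\phi_\eps)(t,y)=\int_\Real\phi_\eps(y-x)\big(-p_x+(U-u)u_x\big)\,dx.
\]
The contribution of $(U-u)u_x$ is at most
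\[
\frac{\norm{\phi}_{L^\infty}}{\eps}\Big(\int_{y-\eps}^{y+\eps}|u_x|\,dx\Big)^2\le2\norm{\phi}_{L^\infty}\int_{y-\eps}^{y+\eps}u_x^2\,dx,
\]
which tends to zero boundedly. Taking $\phi$ supported first in $[0,1]$ and then in $[-1,0]$, we get
\[
U(t_2)-U(t_1)=-\int_{t_1}^{t_2}p_x(t,y-)\,dt=-\int_{t_1}^{t_2}p_x(t,y+)\,dt.
\]
As $p_x(t,y+)\le Q\le p_x(t,y-)$ and $Q$ is continuous, it follows that $U_t=-Q$. The same averaging of the first equation in \eqref{eq:p} gives $P_t=w_x(t,y)$.

We have $U_\xi=0$ almost everywhere on $\{y_\xi=0\}$. Hence the substitution $x=y(\eta)$ yields $w\circ y=\frac12(N_++N_-)$ and $w_x\circ y=\frac12(N_+-N_-)$, which proves \eqref{eq:ode}.

\step{Step 4. The equations for the derivatives.}
The functions $y_t$, $U_t$, and $Q_t$ are Lipschitz in $\xi$. Differentiating them gives the first two equations in \eqref{eq:der}, as well as
\[
Q_{\xi t}=(P_t+2UQ)y_\xi+2(P-U^2)U_\xi.
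\]
Inserting this into the time derivative of $h=2(P-U^2)y_\xi-2Q_\xi$ gives the third.
\end{proof}

The density is recovered as in \cite{GHR}. In particular, data with $\nu_{\rm ac}=u_x^2\,dx$ give solutions of the CH equation.

\begin{proposition}\label{prop:rho}
In Theorem~\ref{thm:lagr}, let $\nu_{\rm ac}(0)=(u_x(0)^2+\rho_0^2)\,dx$ and $r=(\rho_0\circ y(0))y_\xi(0)$. Then $y(t)_\#(r\,d\xi)$ has a density $\rho(t)$, and $\nu_{\rm ac}=(u_x^2+\rho^2)\,dx$ for all $t$. For almost every $t$ the measure $\nu(t)$ is absolutely continuous, and $(u,\rho)$ is a weak solution of \eqref{eq:2CH}.
\end{proposition}

\begin{proof}
The function $y$ maps $\{y_\xi=0\}$ to a null set and is injective on $\{y_\xi>0\}$. By a change of variables, the singular part of $\nu$ is $y_\#(1_{\{y_\xi=0\}}h\,d\xi)$, and $\nu_{\rm ac}=(u_x^2+a)\,dx$ with $(a\circ y)y_\xi^2=y_\xi h-U_\xi^2$. By \eqref{eq:der}, the last expression does not depend on $t$, so it equals $r^2$. Hence $r=0$ almost everywhere on $\{y_\xi=0\}$, and the density exists and satisfies $(\rho\circ y)y_\xi=r$ and $\rho^2=a$. The continuity equation follows from $y_t=u(t,y)$.

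For almost every $\xi$, we may regard \eqref{eq:der} as a linear system of ordinary differential equations with a nonzero solution satisfying $U_\xi^2\le y_\xi h$. At a zero of $t\mapsto y_\xi$ we then have $y_{\xi tt}=h/2>0$, so these zeros are isolated. Fubini's theorem completes the proof.
\end{proof}

\section{The local energy is bounded uniformly in time}\label{sec:5}

Without decay there is no total energy to conserve. Eckhardt and Kostenko \cite{EK} observed, for step-like data, that the spectral gap of the isospectral problem can take its place. We implement their idea without spectral theory. The equations below are Riccati forms of the Lagrangian Lax pair of \cite{EG}, and we propagate two explicit supersolutions.

\begin{theorem}\label{thm:bound}
If $z(t)$ is a conservative solution on $[0,T]$ and $z(0)\in\B_M$, then $z(t)\in\B_{1000M}$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
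By \eqref{eq:scaling} we may assume that $M=\frac18$. The solution takes its values in some $\B_{M'}$. Let $Z$ be given by Theorem~\ref{thm:lagr} with this $M'$.

\step{Step 1. Two preserved inequalities.}
For $s=\pm1$ and each $\xi$, let $\psi=\psi^s$ solve
\begin{equation}\label{eq:riccati}
\psi_t=\tfrac12(\psi^2-1)+sU+P-U^2,\qquad\psi(0)=2sQ(0).
\end{equation}
Consider a time interval $[0,T']$ on which both solutions exist and are bounded. They are then Lipschitz in $\xi$, and we define
\[
D=D^s=(1-2sU-\psi^2)y_\xi-2s\psi_\xi-2\psi U_\xi-h.
\]
Using \eqref{eq:der}, $U_t=-Q$, and $\psi_{\xi t}=\psi\psi_\xi+sU_\xi+Qy_\xi-2UU_\xi$, we find
\begin{align*}
D_t&=-2\psi(\psi_t+U^2-P)y_\xi-2s\psi\psi_\xi-\psi h\\
&\quad+\big(2sU-1-\psi^2-2(\psi_t+U^2-P)\big)U_\xi\\
&=\psi D.
\end{align*}
At $t=0$ we have $2s\psi_\xi=4(P-U^2)y_\xi-2h$. Since $h-2\psi U_\xi\ge-\psi^2y_\xi$ by \eqref{eq:constraints},
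\[
D(0)\ge(1-2sU+4U^2-4P-8Q^2)y_\xi\ge(1-\tfrac14-\tfrac12-\tfrac18)y_\xi\ge0.
\]
Thus $D^{\pm1}\ge0$ almost everywhere for every $t\in[0,T']$.

\step{Step 2. The inequalities imply absolute bounds.}
Fix $t\in[0,T']$. Write $\psi^s=\sigma+s\theta$ and $D^s=\bar D+s\hat D$, so that $|\hat D|\le\bar D$. Put
\[
a=h+2\sigma U_\xi+\sigma^2y_\xi,\qquad b=U_\xi+\sigma y_\xi.
\]
By \eqref{eq:constraints}, $a\ge0$ and $b^2\le ay_\xi$. The sum and the difference of the formulas for $D^{\pm1}$ read
\begin{equation}\label{eq:two}
2\theta_\xi+a+\bar D=(1-\theta^2)y_\xi,\qquad\sigma_\xi+Uy_\xi=-\theta b-\tfrac12\hat D.
\end{equation}
In particular, $2\theta_\xi\le(1-\theta^2)y_\xi$. Since $y$ is onto, a value $\theta>1$ would make $\theta$ unbounded to the left, and a value $\theta<-1$ would make it unbounded to the right. Hence $|\theta|\le1$. Integration by parts gives $|\av{\theta_\xi}|\le\av{y_\xi}=2$, and so
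\[
\av{a+\bar D}\le6,\qquad\av{|b|}\le\sqrt{12}<4.
\]
The second equation in \eqref{eq:two} implies
\[
(\sigma\pm U)_\xi\pm(\sigma\pm U)y_\xi=(\pm1-\theta)b-\tfrac12\hat D.
\]
As $\sigma\pm U$ is bounded, we may integrate from $\mp\infty$ with the factor $e^{\pm y}$. We obtain $|\sigma\pm U|\le\av{2|b|+\frac12\bar D}\le11$. Therefore $\sigma^2+U^2\le121$ and $|\psi^s|\le12$. Finally, $h=a-2\sigma b+\sigma^2y_\xi\le2a+2\sigma^2y_\xi$, and \eqref{eq:av} yields
\[
P\le\tfrac12\av{(U^2+\sigma^2)y_\xi+a}\le124<1000M.
\]

\step{Step 3. Continuation.}
The coefficients in \eqref{eq:riccati} are bounded on $[0,T]\times\Real$. A solution with $|\psi|\le12$ at some time therefore remains bounded for a further time that depends only on $M'$. By Step~2, we reach $T'=T$ after finitely many such extensions.
\end{proof}

\section{The distance between the data controls the distance between the solutions}\label{sec:6}

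We can now prove the main result.

\begin{theorem}\label{thm:main}
Every $z_0\in\B$ is the initial value of exactly one global conservative solution. If $z_0,\tilde z_0\in\B_M$, then the solutions stay in $\B_{1000M}$ and satisfy
\begin{equation}\label{eq:lip}
d(z(t),\tilde z(t))\le C(M)e^{c_0\sqrt M\,t}\,d(z_0,\tilde z_0),\qquad t\ge0,
\end{equation}
where $c_0$ is an absolute constant.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bound}, any solution with data in $\B_M$ stays in $\B_{1000M}$. We apply Theorems~\ref{thm:equiv} and~\ref{thm:lagr} in that set.

\step{Step 1. The system \eqref{eq:ode} is Lipschitz in the uniform norm.}
Let $Z$ and $\tilde Z$ be parametrizations of two elements of $\B_{1000M}$, and let $\delta=\norm{Z-\tilde Z}_{L^\infty}$. We claim that
\begin{equation}\label{eq:N}
\norm{N_\pm-\tilde N_\pm}_{L^\infty}\le C\delta.
\end{equation}
By \eqref{eq:av}, both terms are bounded by $C$, so we may assume that $\delta\le1$. The function $N_-$ is a sum of two integrals
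\[
N(\xi)=\int_{-\infty}^\xi KFV_\eta\,d\eta,\qquad K(\eta)=e^{y(\eta)-y(\xi)},
\]
where $F$ is a polynomial in $U$, $P$, $Q$, and $V$ is $y$ or $U$. Integration by parts gives
\[
N-\tilde N=\int_{-\infty}^\xi(KF-\tilde K\tilde F)\tilde V_\eta\,d\eta+F(\xi)(V-\tilde V)(\xi)-\int_{-\infty}^\xi(KF)_\eta(V-\tilde V)\,d\eta.
\]
Here $|KF-\tilde K\tilde F|\le C\delta\tilde K$ and $|(KF)_\eta|\le CK|Z_\eta|$. By \eqref{eq:av}, each of the three terms is bounded by $C\delta$. The argument for $N_+$ is the same.

\step{Step 2. Stability and uniqueness.}
Let $Z(t)$ and $\tilde Z(t)$ be given by Theorem~\ref{thm:lagr}. Their difference is bounded on bounded time intervals. By \eqref{eq:ode}, \eqref{eq:N}, and Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
\norm{Z(t)-\tilde Z(t)}_{L^\infty}\le e^{Ct}\norm{Z(0)-\tilde Z(0)}_{L^\infty}.
\end{equation}
The initial parametrizations are normalized, so Theorem~\ref{thm:equiv} gives \eqref{eq:lip} for $M=1$. For other values of $M$ we use \eqref{eq:scaling} with $\lambda=M^{-1/2}$, which changes $d$ by a factor bounded above and below in terms of $M$. Uniqueness is a special case of \eqref{eq:lip}.

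\step{Step 3. Compactness.}
Let $z_n(t)$ be global conservative solutions with data in $\B_M$. By \eqref{eq:sys}, for each $\varphi\in C_c^\infty(\Real)$ the functions $t\mapsto\int\varphi u_n\,dx$ and $t\mapsto\int\varphi\,d\nu_n$ are Lipschitz, uniformly in $n$. Countably many such functionals generate the weak topology of the compact set $\B_{1000M}$. By the Arzel\`a--Ascoli theorem, there are a subsequence and a weakly continuous $z(t)$ such that
\begin{equation}\label{eq:conv}
z_n(t_n)\to z(t)\quad\text{weakly whenever }t_n\to t.
\end{equation}
In each product in \eqref{eq:sys}, one factor converges locally uniformly and the other weakly. Hence $z(t)$ is a conservative solution.

\step{Step 4. Existence.}
Let $z_0\in\B_M$. Choose $\chi_n\in C_c^\infty(\Real)$ with $0\le\chi_n\le1$, $|\chi_n'|\le1$, and $\chi_n=1$ on $[-n,n]$. Put
\[
u_{n,0}=\chi_nu_0,\qquad\nu_{n,0}=(\chi_nu_0)_x^2\,dx+\chi_n^2(\nu_0-u_{0,x}^2\,dx).
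\]
Then $\nu_{n,0}\le2\nu_0+2u_0^2\,dx$, so $z_{n,0}\in\B_{2M}$, and $z_{n,0}\to z_0$ weakly. Each $z_{n,0}$ comes from a triple in $\D$ with $k=0$: take $\mu=\nu_{n,0}$, and let $\rho^2$ be the density of the absolutely continuous part of $\chi_n^2(\nu_0-u_{0,x}^2\,dx)$. Now apply Step~3 to the solutions provided by \cite{GHR}.
\end{proof}

If no rate is required, the condition on the data can be identified exactly.

\begin{theorem}\label{thm:iff}
Let $z_n(t)$ and $z(t)$ be global conservative solutions with data in $\B_M$. If $z_n(0)\to z(0)$ weakly, then \eqref{eq:conv} holds, and in particular $u_n\to u$ locally uniformly in $(t,x)$. Conversely, let $T>0$. If $u_n\to u$ locally uniformly on $[0,T]\times\Real$ and $u$ is not constant there, then $z_n(0)\to z(0)$ weakly.
\end{theorem}

\begin{proof}
The first claim follows from Step~3 above and uniqueness. For the converse, consider any subsequential limit. On $[0,T]$ it has the form $(u,\hat\nu)$. The first equation in \eqref{eq:sys} gives $\hat p_x=p_x$. Thus $\hat p-p=a(t)$ with $a$ continuous, and $\hat\nu-\nu=2a\,dx$. The second equation gives $a_t+2au_x=0$. Averaging over long intervals in $x$, and using that $u$ is bounded, we find that $a$ is constant and $au_x=0$. If $a\neq0$, then $u_x=0$ and $u_t=-p_x$. Since $p$ is bounded, $u$ is then constant, which we have excluded. Hence $\hat\nu=\nu$.
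\end{proof}

The exception is necessary, since all pairs of constants $(u,\rho)$ solve \eqref{eq:2CH}.

\section{Rates of approximation and their optimality}\label{sec:7}

We finally return to the approximation of the CH equation by the 2CH system. For $z_0=(u_0,\nu_0)$, $0<\eps\le1$, and an even mollifier $\phi$, consider
\[
z_{\eps,0}=(u_0,\ \nu_0+\eps^2dx),\qquad z_{n,0}=(u_0*\phi_{1/n},\ \nu_0*\phi_{1/n}+n^{-2}dx).
\]
For CH data, the first choice replaces $\rho_0=0$ by $\rho_0=\eps$. The second is the approximation of \cite[Thm.~2.2]{GGH}. Denote the solutions by $z_\eps(t)$ and $z_n(t)$.

\begin{theorem}\label{thm:rates}
Let $z_0\in\B_M$, and put $\Delta(v)=\norm{v}_{L^2_{\rm ul}}+\norm{v}_{L^\infty}^2$. For all $t\ge0$,
\[
\Delta(u_\eps(t)-u(t))\le Ce^{Ct}\eps^2,\qquad\Delta(u_n(t)-u(t))\le Ce^{Ct}n^{-1/2}.
\]
If $u_0$ is Lipschitz, $n^{-1/2}$ may be replaced by $(1+\norm{u_{0,x}}_{L^\infty})/n$. Two conservative solutions of the CH equation with data $(u_0,u_{0,x}^2dx)$ and $(\tilde u_0,\tilde u_{0,x}^2dx)$ in $\B_M$ satisfy
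\[
\Delta(u(t)-\tilde u(t))\le Ce^{Ct}\sup_x\norm{u_0-\tilde u_0}_{H^1(x,x+1)}.
\]
\end{theorem}

\begin{proof}
All the data lie in $\B_{M+1}$. By \eqref{eq:lip} and \eqref{eq:lower}, it suffices to estimate their distance. For the first and the last claim, this is done by \eqref{eq:upper}.

For $z_{n,0}$, let $\omega\le Cn^{-1/2}$ be the supremum of the oscillations of $u_0$ on intervals of length $2/n$. Then $0\le u_0^2*\phi_{1/n}-u_{n,0}^2\le\omega^2$. Hence $p_n$ and $p_{n,x}$ differ from $p*\phi_{1/n}$ and $p_x*\phi_{1/n}$ by at most $C/n$. Since $\phi$ is even, $Ax-p_x*\phi_{1/n}=B*\phi_{1/n}$. By \eqref{eq:Yeps}, the point of $\Gamma(z_{n,0})$ above $x=Y^{1/n}(\beta)$ therefore lies within $C(\omega+1/n)$ of $Z^{z_0}(\beta)$. Both graphs are covered as $\beta$ runs through $\Real$, so $d(z_{n,0},z_0)\le C(\omega+1/n)$.
\end{proof}

\begin{theorem}\label{thm:sharp}
There are $u_0\in H^1(\Real)$ and $c,T>0$ such that the solution with data $z_0=(u_0,u_{0,x}^2dx)$ has the following two properties.
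\begin{enumerate}[\rm(i)]
\item For all small $\eps>0$, we have $\sup_{t\le T}\norm{u_\eps(t)-u(t)}_{L^\infty}\ge c\eps$.
\item There are data $\tilde u_0\ne u_0$, arbitrarily close to $u_0$ in $H^1(\Real)$, whose conservative CH solutions satisfy
\[
\sup_{t\le T}\norm{\tilde u(t)-u(t)}_{L^\infty}\ge c\norm{\tilde u_0-u_0}_{H^1}^{1/2}.
\]
\end{enumerate}
Furthermore, the following holds.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item For each $M>0$ there is a $c>0$ such that, for all large $T$, some pair of distinct data in $\B_M$ satisfies
\[
\sup_{t\le T}d(z(t),\tilde z(t))\ge ce^{\sqrt M\,T}d(z(0),\tilde z(0)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--3, constants may depend on the solution $z(t)$.

\step{Step 1. A solution that concentrates energy.}
Solve backwards from $(e^{-|x|},e^{-2|x|}dx+\delta_0)$, using \eqref{eq:scaling} with $\lambda=-1$. By Proposition~\ref{prop:rho} and \cite{GHR}, at almost every earlier time the state has the form $(u_0,u_{0,x}^2dx)$ with $u_0\in H^1(\Real)$. Take one such state as $z_0$. Then
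\[
z(t_*)=(e^{-|x|},e^{-2|x|}dx+\delta_0)
\]
for some $t_*>0$. Put $T=t_*+1$ and $J=\{\xi\mid y(t_*,\xi)=0\}$. At time $t_*$, the increments of $y$, $U$, and $Q$ across the interval $J$ are $0$, $0$, and $-\frac12$. By \eqref{eq:ode}, the interval $I_\tau=y(t_*+\tau,J)$ has length $\tau^2/4+O(\tau^3)$, and $u(t_*+\tau)$ increases across it by $\tau/2+O(\tau^2)$. For fixed $\kappa\in(0,1)$ and small $\tau>0$, the Cauchy--Schwarz inequality therefore shows that
\begin{equation}\label{eq:test}
\int_{I_\tau}v_x^2\,dx\le1-\kappa\quad\text{implies}\quad\norm{v-u(t_*+\tau)}_{L^\infty}\ge\frac{\kappa\tau}{10}.
\end{equation}

\step{Step 2. Proof of (i).}
The normalized parametrizations of $z_0$ and $z_{\eps,0}$, formed with the same $A$, differ only in $P$, and there by $\eps^2/2$. By \eqref{eq:gronwall}, the intervals $I_\eps$ and $y_\eps(t_*+\eps,J)$ lie in a common interval $I$ of length at most $C\eps^2$, which shrinks to the origin. At time $t_*+\eps$ we thus have $\nu_\eps(I)\le1+o(1)$, by Theorem~\ref{thm:iff}.

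The length $\ell$ of $y(0,J)$ is positive, because $\nu_0$ has no atoms. Proposition~\ref{prop:rho} gives $\int_I\rho_\eps\,dx\ge\eps\ell$, and hence $\int_I\rho_\eps^2\,dx\ge\ell^2/C$. Consequently
\[
\int_{I_\eps}u_{\eps,x}^2\,dx\le1-\ell^2/C+o(1),
\]
and \eqref{eq:test} applies with $\tau=\eps$.

\step{Step 3. Proof of (ii).}
Let $\tau'=\tau+\tau^2$, $\lambda=(t_*+\tau')/(t_*+\tau)$, and $\tilde u(t)=\lambda u(\lambda t)$. Then $\norm{\tilde u_0-u_0}_{H^1}\le C\tau^2$. Since $U(t_*)=1$ on $J$, the left endpoint of $I_{\tau'}$ exceeds that of $I_\tau$ by $\tau^2+O(\tau^3)$. The two intervals are therefore disjoint for small $\tau$. At time $t_*+\tau'$ we have
\[
\nu(I_{\tau'})\ge\int_Jh\,d\xi\to1,\qquad\nu(I_\tau\cup I_{\tau'})\le1+o(1),
\]
by \eqref{eq:der} and weak continuity. Thus $\nu(I_\tau)\to0$, and \eqref{eq:test} applies to $v=\tilde u(t_*+\tau)=\lambda u(t_*+\tau')$.

\step{Step 4. Proof of (iii).}
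By scaling we may take $M=1$. Let $z(t)$ now be the peakon
\[
u=e^{-|x-t|},\qquad\nu=u_x^2\,dx,\qquad p=u-\tfrac12u^2,
\]
and let $\tilde z=z_\eps$ with $\eps=e^{-T}$. Both data lie in $\B_1$, and their distance is at most $\eps^2/2$. It suffices to show that $\delta=\sup_{t\le T}d(z(t),z_\eps(t))$ is at least $c\eps$. We may assume that $\delta\le\kappa\eps$, where $\kappa$ is a small absolute constant.

The functions $u$, $p$, and $p_x$ are Lipschitz in $x$. They therefore differ from $u_\eps$, $p_\eps$, and $p_{\eps,x}(\cdot\pm)$ by at most $C\delta$ everywhere. Consider the characteristics of $z_\eps$ that start at $\log2$ and $\log3$, and put $v=e^{y_\eps-t}-1$, so that $v(0)$ is $1$ or $2$. As long as $0\le v\le3$, we have $v_t=-v+O(\delta)$, and so
\[
|v-v(0)e^{-t}|\le C\delta\le\eps/2.
\]
Hence $v$ stays in $(0,3)$ up to time $T$, when both characteristics lie in $I=[T,T+3\eps]$. The mass between them is $\eps\log\frac32$, which gives $\int_I\rho_\eps^2\,dx\ge c\eps$.

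On the other hand, since $u_{\eps,x}^2\ge u_x^2+2u_x(u_\eps-u)_x$,
\[
\int_I\rho_\eps^2\,dx\le\nu_\eps(I)-\int_Iu_{\eps,x}^2\,dx\le(\nu_\eps-\nu)(I)-2\int_Iu_x(u_\eps-u)_x\,dx\le C\delta.
\]
In the last step we used $\nu=2(p-p_{xx}-u^2)$ and its analogue for $\nu_\eps$ in the first term, and we integrated by parts in the second, $u(T)$ being smooth on $I$. Thus $\delta\ge c\eps$.
\end{proof}

\begin{remark}
We have not determined the best values of the constants $1000$ and $c_0$, and we do not claim that the rate for the mollified data in Theorem~\ref{thm:rates} is optimal.
\end{remark}

\end{document}
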